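\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Sph}{\mathbb S}
\newcommand{\kk}{\Bbbk}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Pole}{Pole}
\DeclareMathOperator{\hd}{hd}

\newtheorem{theorem}{Theorem}[section]
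\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of the Khovanov spectrum and its annular extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lifting Khovanov homology to a spectrum involves choices of moduli spaces in every dimension. We study all lifts of the Khovanov cube that are natural in the link diagram and take disjoint unions to smash products. We prove that such a lift is determined by diagrams with at most four crossings, that there are only finitely many lifts, and that after inverting $2$ the lift of Lipshitz and Sarkar is the only one. Every lift extends to the annulus, in at most two ways, and the $\slt$ generators $E$ and $F$ lift to every extension. The main step is to show that a chain complex built from all connected link diagrams has no homology above degree six.
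\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lipshitz and Sarkar \cite{LS} lifted Khovanov homology \cite{Kh} to a spectrum by choosing, for each face of the cube of resolutions, framed moduli spaces that fill in those chosen for smaller faces. The same procedure refines annular Khovanov homology, which carries an action of $\slt$ \cite{GLW}. Akhmechet, Krushkal and Willis \cite{AKW} lifted the generators of this action to the annular spectrum. Their work shows how delicate the procedure is in general. Once terms cancel, moduli spaces need not be unions of balls, and to fill them in those authors had to analyze configurations with arbitrarily many surgery arcs. They also left open whether the annular spectrum depends on the first choice in its construction, the ladybug matching.

These issues lead to a basic question: to what extent does Khovanov's construction determine its stable homotopy refinement? A single chain complex has many lifts, so any answer must use all diagrams at once. Earlier comparisons treat particular constructions. Lawson, Lipshitz and Sarkar \cite{LLS} identified the spectrum of \cite{LS} with that of Hu, Kriz and Kriz \cite{HKK}, and Rajapakse \cite{Ra} identified two definitions of the second Steenrod square. We know of no earlier result that applies to every construction satisfying a list of axioms.

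By a \emph{refinement} we mean a rule that assigns to each planar link diagram a cube of wedges of spheres, lifting the Khovanov cube and its quantum grading. It is subject to two conditions, both up to coherent homotopy (Definition~\ref{def:ref}).
\begin{itemize}
\item \emph{Naturality.} Isotopic diagrams have equivalent cubes, and each face of a cube is the cube of the corresponding partial smoothing.
\item \emph{Multiplicativity.} The cube of a disjoint union is the smash product of the cubes.
\end{itemize}
We do not assume Reidemeister invariance, and we put no condition on the shape of the moduli spaces. Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Two refinements whose restrictions to diagrams with at most four crossings are equivalent are themselves equivalent. Every refinement defined on diagrams with at most five crossings extends to all diagrams.
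\item Up to equivalence, there are only finitely many refinements.
\item Over $\Sph[1/2]$ there is exactly one refinement, that of Lipshitz and Sarkar.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:odd}
After inverting $2$, the spectrum that any refinement assigns to a link diagram is the Khovanov spectrum of the link. In particular, all refinements induce the same odd-primary Steenrod operations on Khovanov homology.
\end{corollary}

The annular theory is almost entirely determined by the planar one.

\begin{theorem}\label{thm:annular}
\leavevmode
\begin{enumerate}
\item Every refinement extends to a refinement of the annular Khovanov cube, in at most two inequivalent ways. Over $\Sph[1/2]$ the extension is unique.
\item For every such extension and every annular diagram, the generators $E,F\in\slt$ lift to endomorphisms of the cube of spectra.
\end{enumerate}
\end{theorem}

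Thus the annular spectrum is independent of the ladybug matching after inverting $2$. For the Lipshitz--Sarkar refinement, lifts of $E$ and $F$ to the spectrum are due to \cite{AKW}, where they are also shown to be link invariants. Part (2) shows that their existence does not depend on any feature of that refinement.

The proofs use obstruction theory along the Postnikov tower of the sphere. The choices at stage $r$ are measured by $H^{r+1}(K;\pi_r\Sph)$. Here $K$ is a complex spanned by all connected link diagrams, and its differential smooths one crossing. Although $K$ grows exponentially with the number of crossings, we show that its homology vanishes above degree six (Theorem~\ref{thm:vanish}). The numbers four and five in Theorem~\ref{thm:main} then come from $\pi_4\Sph=\pi_5\Sph=0$.

Two facts make the calculation possible. The quantum grading restricts $K$ to diagrams of Turaev genus at most one. And, even for planar diagrams, the problem reduces to one about annular diagrams, which we solve by induction on the wrapping number.

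Several ingredients come from earlier work. The Leibniz rule behind $K$ is a version of Szab\'o's extension and disconnected rules \cite{Sz}, and of the reduction to connected arc diagrams in \cite{AKW}. Our removal of connected sums is modelled on the removal of cut vertices from graph complexes \cite{CGV}. We use a contractibility criterion of Galatius and Randal-Williams \cite{GRW}, and the classification of Turaev genus one diagrams by Kim \cite{Kim} and by Armond and Lowrance \cite{AL}.

Our results are incomplete at the prime $2$. There is more than one refinement over $\Sph$ (Remark~\ref{rem:twist}). We do not enumerate them, and we do not know whether they ever assign different spectra to a link. We also make no claim that the additional even spectra of \cite{SSS} satisfy our axioms.

Sections~\ref{sec:background} and~\ref{sec:spectra} contain the definitions. Section~\ref{sec:obstruction} introduces $K$, states the vanishing theorem, and deduces the results above from it. Sections~\ref{sec:tangles}--\ref{sec:one} prove the vanishing theorem.

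\section{Background and conventions}\label{sec:background}

\subsection{Diagrams}
Write $S^2=\R^2\cup\{\infty\}$ and $\A=\R^2\setminus\{0\}$. A \emph{diagram} is a nonempty unoriented link diagram in $S^2$, with disjoint closed discs around its crossings. Each disc is parametrized, up to a half-turn, so that its crossing is standard. Smoothings follow a fixed model inside the discs, and the disc of a smoothed crossing is forgotten. Smoothings therefore commute and depend continuously on the diagram. A diagram is \emph{planar} if it lies in $\R^2$ and \emph{annular} if it lies in $\A$.

\emph{Edges} are the pieces of strand outside the discs. \emph{Regions} are the components of the complement of the strands and discs. Connectedness and \emph{components} refer to the diagram as a subset of $S^2$. Let $n(D)$ be the number of crossings. A \emph{face} of $D$ is obtained by smoothing some of them. The all-$0$ and all-$1$ smoothings are denoted $D_0$ and $D_1$, and their circles are the \emph{state circles}.

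The \emph{distance} between two regions is the least number of times a path between them crosses an edge, avoiding the discs. The \emph{wrapping number} $w(D)$ of an annular diagram is the distance from $0$ to $\infty$. A diagram or circle is \emph{essential} if $w>0$.

Let $D$ be connected with $n(D)\ge1$. The group $\Aut D$ of isotopy classes of its orientation-preserving symmetries in $S^2$ acts freely on its half-edges. By Smale's theorem, the space of diagrams isotopic to $D$ in $S^2$ is homotopy equivalent to $SO(3)/\Aut D$. For planar diagrams, and for essential annular diagrams, the corresponding space is homotopy equivalent to a circle. The spaces of planar circles and of essential annular circles are contractible.

A \emph{$1$-tangle} has two ends, and a \emph{$2$-tangle} has four. A $1$-tangle has two \emph{boundary} regions, and its other regions are \emph{interior}. A connected diagram is \emph{prime} if it is not the union of two $1$-tangles that both have crossings. A crossing is \emph{nugatory} if two opposite corners lie in the same region. It is then a \emph{kink} if one of its two sides has no crossings, and a \emph{bridge} otherwise. We call the crossingless side of a kink its \emph{lobe}.

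To \emph{pinch} a diagram along an arc in a region is to add a crossing there, one of whose smoothings restores the diagram while the other performs surgery on the arc. Either the $0$- or the $1$-smoothing can be chosen to be the restoring one.

A \emph{co-orientation} of a connected diagram is one of its two checkerboard colorings. Components of faces inherit co-orientations. A checkerboard colored diagram is \emph{colored alternating} if every $0$-smoothing cuts off the two black corners. An alternating connected diagram with crossings has exactly one such coloring.

\subsection{The Khovanov cubes}
Let $\cF(D)$ be the Khovanov cube of $D$. A circle is assigned $\Z[X]/(X^2)$, with $\deg1=1$ and $\deg X=-1$, and every edge map has degree $-1$.

In the annular cube, an essential circle is instead assigned $\Z\{v_+,v_-\}$, where $v_\pm$ has degree $0$ and \emph{weight} $\pm1$. (This degree is the grading $j'$ of \cite{GLW}.) The nonzero values of saddles involving essential circles are
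\[
v_\pm\otimes1\mapsto v_\pm,\qquad v_\pm\otimes v_\mp\mapsto X,\qquad v_\pm\mapsto v_\pm\otimes X,\qquad 1\mapsto v_+\otimes v_-+v_-\otimes v_+ .
\]
The generator $E$ acts by the Leibniz rule. On the $i$-th essential circle from $0$ it sends $v_-$ to $(-1)^{i+1}v_+$ and kills $v_+$, and it is zero on inessential circles. The generator $F$ is defined symmetrically. Both commute with saddles \cite{GLW}.

\subsection{The Turaev surface}\label{sec:turaev}
Let $D$ be connected with $n\ge 1$ crossings and $s$ state circles. Attaching a disc to the underlying graph of $D$ along each state circle gives a closed orientable surface \cite{Tu}. Its genus $g$, which we call the \emph{genus} of $D$, satisfies
\[
s=n+2-2g.
\]
A circle has genus zero, and the genus of a $1$-tangle is that of its closure. Genus is additive under connected sum and does not increase under smoothing. An alternating diagram has genus zero, and its state circles are the boundaries of its regions.

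\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{Kim}; see also \cite{AL}}]\label{thm:kim}
A prime diagram of genus zero is alternating. A prime diagram of genus one is a cycle of $2k\ge2$ connected alternating $2$-tangles, each joined to the next by two non-alternating edges.
\end{theorem}

\begin{lemma}\label{lem:separate}
In a connected diagram, an even number of state circles separate any two regions. In genus zero this number is positive for distinct regions. In a $1$-tangle of genus zero, an interior region is separated from each other region by a closed state circle of the tangle.
\end{lemma}

\begin{proof}
A pair of distinct regions defines a nonzero class in $H^1(D;\Z/2)$, which detects the cycles separating them, and this class determines the pair. The state circles sum to zero mod $2$, and in genus zero they span $H_1(D;\Z/2)$. This proves the first two claims.

In the closure of a $1$-tangle, exactly two state circles contain the closing arc. A pair of regions separated by no other state circle is thus separated by both of these. It therefore has the same class as the pair of boundary regions.
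\end{proof}

\section{Khovanov spectra}\label{sec:spectra}

Let $\Lambda$ be $\Z$ or $\Z[1/2]$, and let $R$ be a connective $E_\infty$-ring with a map to $\Lambda$. Let $\Free(R)$ be the symmetric monoidal $\infty$-category of finitely generated free $R$-modules with an auxiliary grading. Generators lie in homotopical degree zero, and morphisms are homogeneous of any auxiliary degree. In the annular case the weight is a second auxiliary grading.

Define $\Lift_R(D)$ to be the space of cubes in $\Free(R)$, together with an identification of their base change to $\Lambda$ with $\cF(D)\otimes\Lambda$. Lifts can be restricted to faces, and the tensor product gives maps
\[
\Lift_R(D)\times\Lift_R(D')\to\Lift_R(D\sqcup D').
\]
Here $D$ and $D'$ are any disjoint diagrams, nested or not.

Let $\cD$ be the following topological poset. An object $(D,\rho)$ is a planar diagram with a partition $\rho$ of its components into \emph{blocks}. There is an arrow $(D,\rho)\to(D',\rho')$ when each block of $\rho'$ is a face of a union of blocks of $\rho$. So an arrow may discard blocks, smooth crossings and merge blocks. We regard $\cD$ as an $\infty$-category, in which isotopies are equivalences.

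\begin{definition}\label{def:ref}
The space of \emph{refinements} over $R$ is the homotopy limit
\[
\Rf(R)=\lim_{(D,\rho)\in\cD}\ \prod_{B\in\rho}\Lift_R(B).
\]
Two refinements are \emph{equivalent} if they lie in the same path component. Annular refinements are defined in the same way from annular diagrams and the annular cube. An annular refinement \emph{extends} a planar one if the two are identified on diagrams with no essential component. The default ring is $R=\Sph$.
\end{definition}

The spectrum of a diagram is the Spanier--Whitehead dual of the total cofiber of its cube, with the usual shifts. Its cohomology is Khovanov homology.

\begin{example}\label{ex:LS}
The Khovanov cube lifts to the Burnside category of finite sets and correspondences \cite{HKK,LLS}. Vertices are assigned their sets of generators and edges their matrices of zeros and ones. Squares are assigned the ladybug matching in the only case where there is a choice. These data determine the lift up to unique isomorphism. They are preserved by isotopy and by passing to faces, and disjoint unions give products.

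The symmetric monoidal functor $Y\mapsto\bigvee_Y\Sph$ therefore gives a refinement. Its spectra are those of \cite{LS}, by \cite[Theorem 3]{LLS}. Keeping only the weight-preserving parts of the correspondences gives an annular extension, whose spectra are those used in \cite{AKW}.
\end{example}

\section{The obstruction complex and the overall strategy}\label{sec:obstruction}

\subsection{The complex}
Let $D$ be a connected diagram with $n$ crossings. Let $M(D)$ be the dual of the group of maps $\cF(D_0)\to\cF(D_1)$ of degree $-n$, and let $o(D)$ be the top exterior power of the free abelian group on the crossings. If $\mathfrak D_n$ is the space of connected planar diagrams with $n$ crossings, set
\[
K=\bigoplus_{n\ge0}C_*(\mathfrak D_n;M\otimes o)[n].
\]
The differential is the singular boundary together with
\begin{equation}\label{eq:d}
\partial D=\sum_c\ \sum_{\epsilon\in\{0,1\}}(-1)^\epsilon\sum_{D'}D'.
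\end{equation}
Here $c$ runs over the crossings and is contracted out of $o(D)$. The diagram $D'$ runs over those components of the $\epsilon$-smoothing at $c$ that contain all the remaining crossings. So a smoothing that separates the crossings contributes nothing, and a circle that splits off is discarded. The map $M(D)\to M(D')$ is dual to tensoring with the identity of the discarded circle, if there is one, and composing with the saddle at $c$.

The terms of $\partial^2$ cancel in pairs. They still do so if $M$ is replaced by any coefficient system that is functorial for passing to a component of a face. By the \emph{complex of diagrams in a class} we mean that terms leaving the class are set to zero. Every class we use is a difference of two classes closed under $\partial$.

For annular diagrams and maps of weight $\mu$ there is an analogous complex. Let $K^{\rel}_\mu$ be its quotient by the inessential diagrams.

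A basis element of $M(D)$ is a labeling of the state circles. Say that an inessential circle is \emph{dotted} if it lies in $D_0$ and is labeled $X$, or lies in $D_1$ and is labeled $1$. If there are $m$ dots and $e$ essential state circles, the degree condition reads $s-e-2m=n$, that is,
\begin{equation}\label{eq:degree}
2g+e+2m=2 .
\end{equation}
The saddle formulas now give the following description.

\begin{lemma}\label{lem:coeff}
\leavevmode
\begin{enumerate}
\item For planar diagrams, $M(D)$ is free on the state circles if $g=0$, is $\Z$ if $g=1$, and vanishes if $g\ge2$. In genus one the structure maps are identities. In genus zero, a smoothing that keeps $D$ connected merges two state circles, and the dot follows. When the lobe of a kink is discarded, a dot on the lobe moves to the other state circle running along it.
\item For essential annular diagrams, $M(D)$ vanishes except in two cases. If $(g,e)=(0,2)$, it is spanned by the labelings of weight $\mu$ of the two essential circles. If $(g,e)=(1,0)$ and $\mu=0$, it is $\Z$. Within each case, the structure maps are isomorphisms.
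\end{enumerate}
\end{lemma}

In (2), the case $(g,e)=(0,0)$ is excluded by Lemma~\ref{lem:separate}.

\subsection{Obstruction theory}

\begin{proposition}\label{prop:obs}
Let $\pi$ be a $\Lambda$-module and $r\ge0$. Suppose that $R'=R\times_{\Lambda\oplus\pi[r+1]}\Lambda$. Then $\Rf(R')$ is the fiber of a map
\[
\Rf(R)\to\Omega^\infty\Hom(K,\pi[r+2]).
\]
The same holds for annular diagrams, with $\pi$ in any weight. It also holds, compatibly with restriction, for diagrams with at most $N$ crossings and for annular diagrams with no essential component, using the corresponding subcomplexes.
\end{proposition}

\begin{proof}
The functor $\Free$ takes this pullback of rings to a pullback of symmetric monoidal $\infty$-categories, and $\Rf(\Lambda)$ is a point. So it suffices to compute $\Rf(\Lambda\oplus\pi[r+1])$.

Lifts of $\cF(B)$ to this trivial square-zero extension are classified by the derived natural transformations $\cF(B)\to\cF(B)\otimes\pi[r+2]$. Filter these by the skeleta of the cube. Before the shift by $r+2$, the $k$-th graded piece is the group
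\[
C^k(B)=\bigoplus_{\Phi}\Hom\bigl(\cF(\Phi_0),\cF(\Phi_1)\bigr)\otimes o(\Phi)\otimes\pi
\]
in cohomological degree $k$. The sum is over the faces $\Phi$ with $k$ crossings, and the maps have degree $-k$.

Restrictions and tensor products preserve the filtration. Since each graded piece lies in one degree, the resulting functor on $\cD$ is canonically the functor to cochain complexes
\[
(D,\rho)\mapsto\bigoplus_{B\in\rho}C^*(B),
\]
on which merging blocks acts by $(f,f')\mapsto f\otimes\mathrm{id}+\mathrm{id}\otimes f'$. We must identify its limit with $\Hom(K,\pi)$.

Extend a cochain $f$ on $K$ to all faces by the Leibniz rule
\[
f(\Phi)=\sum_C f(C)\otimes\mathrm{id},
\]
where $C$ runs over the components of $\Phi$ containing all its crossings. This is compatible with all arrows of $\cD$ and, by \eqref{eq:d}, with the differentials. It gives a map from $\Hom(K,\pi)$ to the limit, and it is enough to show that this is an equivalence for each $k$.

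Filter $\bigoplus_BC^k(B)$ by the number $\ell$ of components of $\Phi$. On the $\ell$-th graded piece, merging a block with another kills its summand. This piece is therefore the right Kan extension from the subposet of pairs $(\Phi,\rho)$ with $k$ crossings and $\ell$ components. On that subposet it vanishes unless $\rho$ has a single block. Every $(\Phi,\rho)$ receives a unique arrow from $\Phi$ with its discrete partition, so the limit can be computed on discrete partitions.

For $\ell\ge2$ the limit is thus zero. For $\ell=1$ it is the complex of cochains on $\mathfrak D_k$ with values in $\Hom(M\otimes o,\pi)$, and our map induces the identity on it. The other cases have the same proof.
\end{proof}

The proposition applies to $\tau_{\le r}\Sph\to\tau_{\le r-1}\Sph$ with $\pi=\pi_r\Sph$ \cite[Corollary 7.4.1.28]{Lu}. Let $Y$ be the space of refinements, or the space of extensions of a refinement given on one of the subposets above. Let $L$ be $K$, or the corresponding quotient complex. Then $Y=\lim Y_r$, where $Y_0$ is a point and:
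\begin{itemize}
\item the obstruction to lifting a point of $Y_{r-1}$ to $Y_r$ lies in $H^{r+2}(L;\pi_r\Sph)$;
\item the nonempty fibers of $Y_r\to Y_{r-1}$ have $i$-th homotopy group $H^{r+1-i}(L;\pi_r\Sph)$.
\end{itemize}
These groups are finite, because there are finitely many isotopy classes of connected diagrams with $n$ crossings. There is thus no $\lim^1$ term, and $\pi_0Y=\lim\pi_0Y_r$. The same holds over $\Sph[1/2]$.

\subsection{The vanishing theorem and its consequences}

\begin{theorem}\label{thm:vanish}
Let $\kk$ be a field.
\begin{enumerate}
\item $H_k(K;\kk)=0$ for $k\ge7$. If $\operatorname{char}\kk\ne2$, this also holds for $k=4,5$.
\item $H_k(K^{\rel}_0;\kk)=0$ for $k\ge3$, and $\dim H_2(K^{\rel}_0;\kk)\le1$.
\item For $\mu\ne0$, $H_k(K^{\rel}_\mu;\kk)=0$ for $k\ge2$. The same holds for the version of $K^{\rel}_\mu$ built from co-oriented diagrams.
\end{enumerate}
\end{theorem}

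\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}]
Recall that $\pi_r\Sph$ is $\Z/2$, $\Z/2$, $\Z/24$, $0$, $0$ for $r=1,\dots,5$, and is finite for all $r\ge 1$.

(1) The subcomplex $K_{\le N}$ of diagrams with at most $N$ crossings has no homology above degree $N+1$. By Theorem~\ref{thm:vanish}, $K/K_{\le4}$ has homology only in degrees $5$ and $6$. So $H^{r+1}(K/K_{\le4};\pi_r\Sph)=0$ for all $r$, and the space of extensions of a given restriction is connected if it is nonempty. Similarly, $K/K_{\le5}$ has homology only in degrees $6$ and $7$. So all the obstruction groups $H^{r+2}(K/K_{\le5};\pi_r\Sph)$ vanish.

(2) The groups $H^{r+1}(K;\pi_r\Sph)$ are finite, and they vanish for $r\ge4$.

(3) After inverting $2$, the only one of these groups that could survive is $H^4(K;\Z/3)$, and it is zero. Existence is Example~\ref{ex:LS}.

The corollary follows, because an equivalence of refinements induces the identity on the Khovanov complex.
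\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annular}]
(1) By Theorem~\ref{thm:vanish}(2), all obstruction groups vanish. The only group of choices that can be nonzero is $H^2(K^{\rel}_0;\pi_1\Sph)$, which has order at most two.

(2) Pull the annular refinement back to diagrams with a co-orientation on each component. Define $E$ on an essential circle with the sign $+$ if its side facing $0$ is black, and $-$ otherwise. For the checkerboard coloring of a diagram in which $0$ is black, this is the usual action. It defines a degree zero cocycle on the co-oriented complex $K^{\rel}_2$.

Let $\varepsilon$ have weight $-2$, and consider the trivial square-zero extensions $R_r=\Sph\oplus\varepsilon\,\tau_{\le r}\Sph$. Apply Proposition~\ref{prop:obs} to fundamental groups. The cocycle $E$ gives an automorphism $1+\varepsilon E$ of the refinement over $R_0$, trivialized on inessential diagrams. The obstruction to lifting it from $R_{r-1}$ to $R_r$ lies in $H^{r+1}(K^{\rel}_2;\pi_r\Sph)$, which is zero. In the limit we obtain an automorphism over $\Sph\oplus\varepsilon\Sph$. Its $\varepsilon$-component lifts $E$ on every cube. The case of $F$ is the same.
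\end{proof}

\begin{remark}\label{rem:twist}
Theorem~\ref{thm:main}(3) fails over $\Sph$. Let $u\colon\RP^1\to GL_1(\Sph)$ represent $\eta$, and let $\theta_c\in\RP^1$ be the direction of the over-strand at $c$. Tensoring a refinement with the cubes $\bigotimes_c\bigl(u(\theta_c)\colon\Sph\to\Sph\bigr)$ gives a new one.

To distinguish them, rotate a figure-eight curve whose saddle is a merge through a half-turn. The matrix entry $1\otimes1\mapsto1$ traces out an element of $\pi_1\Sph$, and the twist changes it by $\eta$. This twist does not change the spectrum of any single diagram.
\end{remark}

\section{Complexes of tangles: the base cases}\label{sec:tangles}

From now on all complexes are taken over a field $\kk$. We write $\hd C\le d$ if $H_k(C)=0$ for $k>d$.

\subsection{Marks}\label{sec:marks}
We use three devices to replace singular chains by combinatorics.

\emph{Adding marks.} Suppose that each diagram in a class has a nonempty space of \emph{marks}, such as points or arcs, which survive the terms of $\partial$. Suppose also that any finite set of marks on a diagram is disjoint from a further mark. Tuples of disjoint marks then form a semi-simplicial space whose realization is weakly equivalent to the space of diagrams \cite[Theorem 6.2]{GRW}. (The other hypotheses there, that disjointness is an open condition and that marks extend locally in families, are clear in our examples.)

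A complex $C$ of diagrams is therefore quasi-isomorphic to the totalization of the complexes $C^{[k]}$ of diagrams with $k+1$ disjoint marks. A map that is a quasi-isomorphism on each $C^{[k]}$, compatibly with the face maps, is a quasi-isomorphism on $C$.

\emph{Frames.} Suppose that the diagram together with its marks is connected, and that the first mark determines a point of an edge and a direction along it. This maps each component of the space of marked diagrams by a homotopy equivalence to a fixed space of frames. That space is $S^1$ for essential annular diagrams and $SO(3)$ for diagrams in $S^2$.

Filter by the number of crossings. The first page is the homology of the frame space tensored with the \emph{combinatorial complex}, which has a basis of isotopy classes of marked diagrams and differential \eqref{eq:d}. So acyclicity, and the property of being a quasi-isomorphism, can be checked on combinatorial complexes.

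\emph{Directions.} Suppose instead that the mark only determines a map to $\RP^1$, compatible with $\partial$, whose fibers have contractible components. By Mayer--Vietoris, the complex is then the cone of an endomorphism of the complex over one fiber, whose homology is computed by the combinatorial complex.

All contracting homotopies below add a crossing by pinching and place it first in $o(D)$. Terms that smooth an old crossing then cancel in $\partial h+h\partial$, so only the two smoothings of the new crossing need to be examined.

\subsection{Tangles}
Let $\cA$ be the combinatorial complex of connected $1$-tangles with fixed ends. Its differential smooths a crossing, deletes a circle that splits off, and gives zero if a closed component with a crossing appears. There are three versions: colored alternating (with the boundary colors fixed), genus zero, and genus one. Let $\cA^{\reg}$ be the same complex with one region marked.

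\begin{lemma}\label{lem:A}
In the alternating and genus zero cases, $\cA$ and $\cA^{\reg}$ have one-dimensional homology, spanned by the crossingless tangle with either marking. In genus one, $\cA$ is acyclic.
\end{lemma}

\begin{proof}
Pinch the two ends of a tangle $T$ together through a fixed boundary region, keeping it alternating if required. If that region is marked, mark the part of it cut off from the boundary. The new crossing is nugatory, so the genus is unchanged. One smoothing restores $T$. The other closes $T$ up, which gives zero if $T$ has a crossing. So there is no homology in positive degrees.

The two terms of $\partial$ on a single kink cancel unless its lobe is marked. In that case they give the difference of the two marked crossingless tangles.
\end{proof}

Let $\cX$ be the combinatorial complex of connected diagrams in $S^2$ with a distinguished crossing, which is never smoothed, and a chosen over-half-edge at it. It has the same three versions, and a version $\cX^{\reg}$ with a marked region.

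In genus zero, let $\cT$ be the quotient of $\cX$ by the diagrams in which the distinguished crossing is nugatory. Removing that crossing, we view $\cT$ as a complex of connected $2$-tangles. By Theorem~\ref{thm:kim}, these are alternating tangles of a fixed type, with genus zero $1$-tangles inserted in their edges.

\begin{lemma}\label{lem:X}
In the alternating and genus zero cases, $\cX$ and $\cX^{\reg}$ have one-dimensional homology, spanned by a one-crossing diagram. The inclusion of the alternating case into the genus zero case is a quasi-isomorphism. In genus one, $\cX$ is acyclic. The homology of $\cT$ is one-dimensional, spanned by the one-crossing tangle.
\end{lemma}

\begin{proof}
Number the corners of the distinguished crossing cyclically. Let $\cX'$ be the subcomplex in which corners $2$ and $4$ lie in the same region. Pinch across corner $1$ so as to form an alternating bigon, and keep any marking outside the bigon. This adds one crossing and one state circle, so it preserves the genus. It also preserves $\cX'$. One smoothing of the new crossing restores the diagram, and the other lands in $\cX'$. So $\cX/\cX'$ is acyclic, with or without a marked region.

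Now $\cX'$ is a shift of $\cA\otimes\cA$, summed over the ways to distribute the genus. With a marked region it is the union of $\cA^{\reg}\otimes\cA$ and $\cA\otimes\cA^{\reg}$ along $\cA\otimes\cA$. Lemma~\ref{lem:A} gives the claims about $\cX$ and $\cX^{\reg}$.

Finally, $\cT=\cX/(\cX'\oplus\cX'')$, where $\cX''$ is defined by corners $1$ and $3$. So $\cT\simeq\cX''[1]$. Its homology is one-dimensional and lies in the lowest degree of $\cT$.
\end{proof}

\subsection{Planar and spherical diagrams}
For $\alpha\in\{\alt,0,1\}$, let $\sP_\alpha(N)$ be the complex of connected planar diagrams \emph{with at least one crossing} that are alternating, of genus zero, or of genus one. Here $N$ is the coefficient system, omitted when $N=\kk$. Let $\sS_\alpha(N)$ be the same complex for diagrams in $S^2$. Let $\lambda$ be the rank one system spanned by the two co-orientations, with the relation that their sum is zero. It is trivial on alternating diagrams.

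\begin{lemma}\label{lem:plsph}
The inclusion $\sP_1\to\sS_1$ is a quasi-isomorphism. So is $\sS_{\alt}/\sP_{\alt}\to\sS_0(N)/\sP_0(N)$, for $N=\kk$ or $\lambda$.
\end{lemma}

\begin{proof}
Filter $\sS_\alpha/\sP_\alpha$ according to whether $\infty$ lies on an edge or in a crossing disc. By the Thom isomorphism, the two pieces are shifts of the complexes of diagrams with a strand through $\infty$ and with a crossing centered at $\infty$. The direction of the strand, or of the over-strand, maps these to $\RP^1$. Over a point, all coefficient twists are trivialized.

For the first piece, the combinatorial complex is a sum of copies of $\cA$ modulo crossingless tangles, which is acyclic. For the second it is $\cX$. Apply Lemma~\ref{lem:X}.
\end{proof}

\section{Annular diagrams: the inductive step}\label{sec:annular}

\subsection{Admissible arcs}
Let $D$ be an annular diagram of wrapping number $w\ge1$, and measure distances from $0$. An \emph{outer point} is a point of an edge between the region of $\infty$ and a region at distance $w-1$. For $w\ge2$, an \emph{admissible arc} runs through a region at distance $w-1$, from an outer point to an edge bordering a region at distance $w-2$. Thus outer points and admissible arcs are parts of shortest paths from $0$ to $\infty$. They have three properties.

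\begin{enumerate}
\item[(a)] They survive smoothings that preserve $w$, since smoothing can only shorten distances. They never meet an inessential component, since a shortest path does not.
\item[(b)] On a connected diagram, they can be used as marks. This is clear for points. For arcs, take a region containing an admissible arc; it is a disc. Among the edges on its boundary at which admissible arcs can end, choose two consecutive ones of different kinds. An arc between them, running close enough to the boundary, misses any given finite set of admissible arcs.
\item[(c)] Pinching along an admissible arc changes no distance, because both halves of the region remain at distance $w-1$. One smoothing of the new crossing restores $D$, and the other lowers $w$.
\end{enumerate}

For a given class of diagrams and $w\ge2$, let $\cH^{[k]}$ be the following complex. It is spanned by diagrams of wrapping number $w$ with $k+1$ disjoint admissible arcs, which are either connected or have two essential components joined by the arcs. The differential smooths a crossing, deletes an inessential circle that splits off, and gives zero on any result not of this form.

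Suppose that pinching just to the left of the first arc, with a fixed choice of restoring smoothing, preserves the class. This pinch does not affect whether the union of a smoothed diagram with its arcs is connected. By (a) and (c), it is a contracting homotopy of the combinatorial complex. Hence in this situation
\begin{equation}\label{eq:H}
\cH^{[k]}\simeq0 .
\end{equation}

\subsection{Alternating diagrams}
Call an annular diagram \emph{nearly alternating} if it is obtained from a colored alternating diagram by inserting genus zero $1$-tangles in its edges, inside discs of $\A$. The color of $\infty$ is part of the data. For a connected diagram with $w\ge2$, this color is determined by which state has an essential circle through the outer points. For $w=1$, both colors occur.

Let $W$ be the complex of connected essential annular diagrams that are colored alternating, or that are nearly alternating. Crossingless circles are included. Let $\Gamma_w$ be the subquotient with wrapping number $w$ and a fixed color of $\infty$.

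We allow as coefficients $L$ either $\kk$ or the system of Lemma~\ref{lem:coeff}(2), possibly tensored with the span of the co-orientations. In each case the structure maps are isomorphisms, and $L$ is constant on each $\Gamma_w$.

\begin{proposition}\label{prop:W}
Each $\Gamma_w$ has homology $L$, in degree $w-1$. The homology of $W$ is concentrated in degree zero.
\end{proposition}

\begin{proof}
For $w=1$, use outer points as marks. Cutting at the marks identifies the combinatorial complex of $\Gamma_1^{[k]}$ with a sum of copies of $\cA^{\otimes(k+1)}\otimes L$, one for each cyclic order of the marks. By Lemma~\ref{lem:A}, the crossingless circles include quasi-isomorphically. So $\Gamma_1\simeq L$.

Let $w\ge2$. A smoothing that keeps $D$ connected preserves the parity of $w$. So the terms of $\partial$ that lower $w$ by exactly one are those that discard an essential circle, on the side of $0$ or of $\infty$. They define chain maps
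\[
a,b\colon\Gamma_w\to\Gamma_{w-1}[1],
\]
where $a$ preserves the color of $\infty$ and $b$ reverses it. We claim that $b$ is a quasi-isomorphism. The same then holds for $a$, by exchanging $0$ and $\infty$.

Mark $\Gamma_w$ by admissible arcs and $\Gamma_{w-1}$ by outer points. Sending each arc to its inner end gives maps $b^{[k]}$ compatible with $b$. A shortest path never enters an interior region of an inserted tangle. Pinching as dictated by the coloring therefore preserves our class, and \eqref{eq:H} holds.

Now $\Gamma_w^{[k]}$ is the quotient of $\cH^{[k]}$ by the two-component diagrams, so the connecting map is a quasi-isomorphism. In a two-component diagram, the outer component has wrapping number one. The inner component is a diagram of $\Gamma_{w-1}^{[k]}$. Cutting the outer component at the marks identifies the combinatorial complex of these diagrams with the tensor product of $\cA^{\otimes(k+1)}$ and that of $\Gamma_{w-1}^{[k]}$. The map $b^{[k]}$ is the connecting map, followed by the projection of $\cA^{\otimes(k+1)}$ to crossingless tangles. The projection is a quasi-isomorphism by Lemma~\ref{lem:A}. This proves the claim, and the first statement follows by induction.

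Filter $W$ by wrapping number. The first page has $L\oplus L$ in degree $w-1$ for each $w\ge1$, and $d^1=a+b$. For $w\ge2$, the map $d^1$ is injective on each of the two summands, so its rank is at least $\dim L$. Since $d^1d^1=0$, the rank is exactly $\dim L$, and the page is exact in positive degrees.
\end{proof}

\begin{lemma}\label{lem:nearly}
A connected annular diagram with $(g,e)=(0,2)$ is nearly alternating.
\end{lemma}

\begin{proof}
Call a $1$-tangle with crossings \emph{local} if it is cut off by a disc in $\A$. Removing local tangles preserves the hypothesis. So it suffices to show, by induction on $n$, that $D$ is alternating if it has no local tangle. For prime $D$ this is Theorem~\ref{thm:kim}.

Otherwise, a curve through two regions $R,R'$ splits $D$ into $1$-tangles $T,T'$ with crossings. Choose $T$ minimal, so that its closure is prime and hence alternating. Neither tangle is local, so each has one of the punctures $0,\infty$ in an interior region. By Lemma~\ref{lem:separate}, each contains a closed essential state circle. So each contains exactly one, and the two state circles crossing the curve are inessential.

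Close up $T'$ by an arc $f$, and put the missing puncture in $R$ or in $R'$. We claim that one of the two choices produces no local tangle. If the puncture is put in $R$, a local tangle must contain $f$ and have $R$ as a boundary region. Its other boundary region is not $R'$, for then $f$ would cut it into two tangles, one of which is local in $D$. So $R'$ is interior to it.

If both choices failed, we would have two discs whose boundaries pass through four distinct regions, by the checkerboard coloring. The boundaries would be disjoint, and each would lie inside the other disc. The discs would then cover $S^2$, although the remaining puncture lies in neither. This proves the claim.

Say that $R$ is a good choice, and close up $T$ with its missing puncture in $R$ as well. By parity, each closure has exactly one essential state circle through the closing arc. Both closures are alternating, the closure of $T'$ by induction. So in each of them this circle is the boundary of $R$. The two circles belong to the same state, since the circles of $D$ crossing the curve are inessential. The colorings therefore match, and $D$ is alternating.
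\end{proof}

\subsection{Wrapping number two}
Let $\Pi$ be the complex of connected annular diagrams with $w=2$ and $(g,e)=(1,0)$. The \emph{ladybug} is the unique genus one diagram with two crossings. As an element of $\Pi$, it is the closure of the two-strand braid $\sigma\sigma^{-1}$.

\begin{proposition}\label{prop:Pi}
The homology of $\Pi$ is $\kk$ in degree two, spanned by the ladybug.
\end{proposition}

\begin{proof}
Consider diagrams with $w=2$, all of whose components are essential. Let $t$ be the number of inessential state circles. Then $n-t$ is the sum of $2g+e-2$ over the components, so $n-t\ge0$ by Lemma~\ref{lem:separate}. No term of the differential increases $n-t$, and merging two essential state circles would lower it.

Form $\cH^{[k]}$ for the class $n=t$. For $i=0,1$, let $\cH_i^{[k]}$ be spanned by the diagrams for which $D_i$ has essential circles. By the last remark, these are subcomplexes.

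An admissible arc lies on a path from $0$ to $\infty$ that meets each $D_i$ twice. Surgery of $D_i$ along the arc therefore either merges two essential circles, or splits an inessential circle into two inessential ones. In both cases $t$ increases by one. So either pinch preserves $n=t$, and the pinch restored by the $i$-smoothing preserves $\cH_i^{[k]}$. By \eqref{eq:H}, the complexes $\cH^{[k]}$, $\cH_0^{[k]}$ and $\cH_1^{[k]}$ are acyclic. There is an exact sequence, compatible with face maps,
\[
0\to\cH_0^{[k]}\cap\cH_1^{[k]}\to\cH_0^{[k]}\oplus\cH_1^{[k]}\to\cH^{[k]}\to\Pi^{[k]}\to0 .
\]

The intersection consists of the two-component diagrams, with both components of genus zero. By Lemma~\ref{lem:A}, it is quasi-isomorphic to its crossingless part. That part is homotopy equivalent to the space of $k+1$ distinct points on a circle, by taking round circles and radial arcs. As $k$ varies, these spaces have contractible realization by Section~\ref{sec:marks}. So $\Pi\simeq\kk[2]$. The ladybug is the only diagram of $\Pi$ with at most two crossings, so it spans the homology.
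\end{proof}

\section{Diagrams of genus zero}\label{sec:zero}

\begin{lemma}\label{lem:prime}
For $N=\kk$ or $\lambda$, the inclusion $\sP_{\alt}\to\sP_0(N)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plsph}, it suffices to prove this for $\sS$. Let $\Emb(D)\simeq SO(3)$ be the space of diagrams in $S^2$ with an isotopy class of identifications with $D$. Summing over isomorphism classes,
\[
\sS_\alpha(N)=\bigoplus_D\bigl(N(D)\otimes o(D)\otimes C_*(\Emb D)\bigr)_{\Aut D}[n(D)].
\]
Let $Q(D)$ be the simplicial chain complex spanned by tuples of injections from the half-edges of $D$ to $\mathbb N$. This is a free resolution of $\kk$ over $\Aut D$, and it is functorial by restriction of injections.

Tensoring each summand with $Q(D)$ before taking coinvariants does not change the homology. Then filter $C_*(\Emb D)$ by its canonical truncations, whose graded pieces are the constant systems $H_j(SO(3))$. This reduces us to the complexes in which $C_*(\Emb D)$ is replaced by $Q(D)$.

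In these complexes the two terms of $\partial$ at a kink cancel exactly. So kinks are never smoothed, and the non-prime diagrams span a subcomplex. By Theorem~\ref{thm:kim}, the quotient is the same for $\alpha=\alt$ and $\alpha=0$. It remains to show that the subcomplex is acyclic in both cases.

Filter it by the number of crossings that are not bridges. On the associated graded, the differential only smooths bridges, in the way that keeps the diagram connected. Smoothing all bridges of $D$ gives a non-prime diagram $\bar D$, and the associated graded splits over the isomorphism classes of $\bar D$.

Replace $Q(D)$ by $Q(\bar D)$, using the restriction map. The summand for $\bar D$ becomes the homotopy orbits, under $\Aut\bar D$, of the complex of all ways to insert bridges in $\bar D$. To contract this last complex, choose a minimal $1$-tangle with crossings in $\bar D$. No bridge can be inserted inside it. Pinch its two ends together immediately outside it, keeping the diagram alternating if required. The new crossing is a bridge, so this is a contracting homotopy.
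\end{proof}

\begin{proposition}\label{prop:zero}
The subcomplex of $K$ spanned by genus zero diagrams has $\hd\le3$.
\end{proposition}

\begin{proof}
Let $C_0$, $C_1$, $C_2$ be the coefficient systems spanned by the state circles, edges and crossings of a genus zero diagram with crossings. The structure maps of $C_0$ are those of Lemma~\ref{lem:coeff}(1). An edge maps to the edge containing it, or to zero if it is discarded. A crossing maps to itself, or to zero if it is smoothed. The crossingless part of $K$ has homology only in degree zero, so we must show that $\hd\sP_0(C_0)\le3$.

The dual cell structure of the Turaev sphere gives an exact sequence
\begin{equation}\label{eq:cells}
0\to\lambda\to C_2\to C_1\to C_0\to\kk\to0 .
\end{equation}
An edge maps to its $1$-circle minus its $0$-circle. A crossing maps to its two over-edges minus its two under-edges. A co-orientation maps to the sum of the crossings, with sign $+$ where the $0$-smoothing cuts off black corners and $-$ elsewhere.

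These maps commute with the structure maps. Indeed, each arc of a smoothing joins an over-edge to an under-edge, and the two state circles along a discarded lobe have the same image.

For $\alpha=\alt$ or $0$, the complex $\sP_\alpha(C_2)$ consists of diagrams with a marked crossing. Up to quasi-isomorphism, $\sP_\alpha(C_1)$ consists of diagrams with a marked point on an edge. The direction at the mark maps each to $\RP^1$. Over a point, the combinatorial complexes are $\cX^{\reg}$ and a sum of copies of $\cA^{\reg}$ modulo crossingless tangles, the marked region being that of $\infty$. By Lemmas~\ref{lem:A} and~\ref{lem:X}, these have homology only in degree one. Hence
\begin{equation}\label{eq:bounds}
\hd\sP_\alpha(C_1)\le2,\qquad\hd\sP_\alpha(C_2)\le2,\qquad\sP_{\alt}(C_2)\xrightarrow{\ \simeq\ }\sP_0(C_2).
\end{equation}

For alternating diagrams, $C_0$ is spanned by the regions, and the region of $\infty$ splits the map $C_0\to\kk$. So the kernel $\bar W$ of $\sP_{\alt}(C_0)\to\sP_{\alt}$ is the complex of diagrams with a marked bounded region. Translating a point of that region to $0$ identifies $\bar W$, up to quasi-isomorphism, with the colored alternating complex $W$ modulo crossingless circles. Proposition~\ref{prop:W} gives $\hd\bar W\le1$.

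By \eqref{eq:cells}, the complex $Z=\sP_{\alt}(C_2)/\sP_{\alt}$ is the kernel of the surjection $\sP_{\alt}(C_1)\to\bar W$. So $\hd Z\le2$, and then $\hd\sP_{\alt}\le2$.

Now apply \eqref{eq:cells} in genus zero. By Lemma~\ref{lem:prime} and \eqref{eq:bounds}, $\sP_0(C_2)/\sP_0(\lambda)\simeq Z$. The kernel of $\sP_0(C_0)\to\sP_0$ is the quotient of $\sP_0(C_1)$ by this complex, so it has $\hd\le3$. Since $\sP_0\simeq\sP_{\alt}$ has $\hd\le 2$, the proposition follows.
\end{proof}

\section{Diagrams of genus one}\label{sec:one}

A \emph{pole pair} of a connected diagram is an unordered pair of distinct regions that no state circle separates. Its regions are called \emph{poles}.

\begin{lemma}\label{lem:poles}
Let $D$ be connected of genus one.
\begin{enumerate}
\item $D$ has one or two pole pairs, and the regions of a pole pair are at distance two.
\item $D$ has two pole pairs exactly when it consists of two $2$-tangles as in $\cT$, of opposite types, joined by four strands. The poles are the four regions between these strands.
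\item A term of $\partial$ of genus one carries pole pairs to pole pairs, injectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $D$ is prime, so that it is a cycle of $2k$ alternating tangles. A region inside a tangle is bounded by a state circle, so it is not a pole. The other regions are the two regions on either side of the cycle and the $2k$ gaps between consecutive tangles.

In each state, the tangles act alternately as turnbacks and as pairs of parallel strands. So each state circle that is not confined to one tangle encloses two consecutive gaps. A gap is paired with one neighbor in $D_0$ and with the other in $D_1$. The two sides of the cycle therefore form a pole pair. There is a second one, formed by the gaps, exactly when $k=1$.

In general, $D$ is a prime diagram of genus one with genus zero $1$-tangles inserted in its edges. By Lemma~\ref{lem:separate}, their interior regions are not poles. This proves (1) and (2).

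For (3), a smoothing only merges state circles or discards a lobe, and the region inside a lobe is not a pole. So we need only check that the poles remain distinct. Poles of different pairs have opposite colors, so they cannot merge.

Suppose that the $\epsilon$-smoothing at $c$ merges the two poles of a pair. The path between them through $c$ crosses $D_{1-\epsilon}$ twice, necessarily on the same circle. The smoothing splits that circle, and so it lowers the genus.
\end{proof}

\begin{proposition}\label{prop:one}
We have $\hd\sP_1\le6$. If $\operatorname{char}\kk\ne2$, then also $H_4(\sP_1)=H_5(\sP_1)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:plsph}, we may work with $\sS_1$. Lemma~\ref{lem:poles} gives an exact sequence of coefficient systems
\[
0\to\psi\to\kk[\Pole]\to\kk\to0,
\]
where $\kk[\Pole]$ is spanned by the pole pairs. The system $\psi$ has rank one on diagrams with two pole pairs, and is zero on the others.

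Consider first $\sS_1(\kk[\Pole])$. Choosing a point in each of the two poles does not change the homotopy type. The space of diagrams with such a choice fibers over the space of unordered pairs of distinct points in $S^2$, which is homotopy equivalent to $\RP^2$. The complex of the fiber over $\{0,\infty\}$ is $\Pi$.

By Proposition~\ref{prop:Pi}, the homology is $H_{*-2}(\RP^2)$ with rank one local coefficients. The monodromy is represented by the half-turn about the axis through the two crossings of the ladybug. This exchanges the poles and fixes both crossings, so the monodromy is trivial. Thus $\sS_1(\kk[\Pole])$ has homology only in degrees $2,3,4$. If $\operatorname{char}\kk\ne2$, it has homology only in degree $2$.

Now consider $\sS_1(\psi)$. As marks, take simple closed curves that cross the diagram four times and pass through the four poles, with one intersection point and a direction along the strand there chosen. These survive the terms of $\partial$ by Lemma~\ref{lem:poles}. Any finite set of them is missed by a curve close to one of the two alternating tangles. The first mark also trivializes $\psi$.

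Cutting along $k+1$ disjoint marks identifies the combinatorial complex with a sum of copies of
\[
\cT\otimes\cA^{\otimes4k}\otimes\cT .
\]
By Lemmas~\ref{lem:A} and~\ref{lem:X}, the homology of each copy is spanned by the ladybug. So the subcomplex of ladybugs includes quasi-isomorphically into $\sS_1(\psi)$.

Its homology is $H_{*-2}(SO(3)/G)$ with rank one local coefficients. Here $G$ is the symmetry group of the ladybug, which is a $2$-group because it acts freely on eight half-edges. This homology lies in degrees $2$ to $5$. If $\operatorname{char}\kk\ne2$, it lies in degrees $2$ and $5$.

By the long exact sequence, $\sS_1$ has homology only in degrees $2$ to $6$. If $\operatorname{char}\kk\ne2$, it has homology only in degrees $2$, $3$ and $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
By Lemma~\ref{lem:coeff}(1), the quotient of $K$ by its genus zero subcomplex is $\sP_1$. So (1) follows from Propositions~\ref{prop:zero} and~\ref{prop:one}.

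In $K^{\rel}_\mu$, with or without co-orientations, the diagrams with $(g,e)=(0,2)$ span a subcomplex $K'$. By Lemma~\ref{lem:nearly}, forgetting the color of $\infty$ maps the nearly alternating complex $W$ onto $K'$. The kernel is a copy of $\Gamma_1$. Proposition~\ref{prop:W} gives $\hd K'\le1$.

If $\mu\ne0$, then $K'=K^{\rel}_\mu$, which proves (3). If $\mu=0$, the quotient $K^{\rel}_0/K'$ is spanned by the genus one diagrams in which $0$ and $\infty$ lie in a pole pair. By Lemma~\ref{lem:poles}(1) this is $\Pi$, and Proposition~\ref{prop:Pi} gives (2).
\end{proof}

\end{document}
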